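# The sign of the Gauss sum from a sum of nonnegative terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** One summation by parts writes the imaginary part of the quadratic Gauss sum modulo $4n$ as a sum of nonnegative terms. This determines the sign of the Gauss sum for every modulus, and quadratic reciprocity for the Jacobi symbol follows at once. The proof uses no determinant, product formula, limit or error estimate. We also recover the formula of Gurevich, Hadani and Howe relating the discrete Fourier transform to the finite Weil representation.

## 1. Introduction

Write $e(t)=e^{2\pi i t}$ and
$$G_n(a)=\sum_{x \bmod n} e(ax^2/n),\qquad G_n=G_n(1).$$
For odd $n$, let $\left(\frac an\right)$ be the Jacobi symbol, that is, the product of the Legendre symbols over the prime factors of $n$, with multiplicity. Put $\varepsilon_n=1$ if $n\equiv1 \pmod 4$ and $\varepsilon_n=i$ if $n\equiv 3\pmod 4$.

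**Theorem 1 (Gauss).** *For every odd $n\ge1$,*
$$G_n=\varepsilon_n\sqrt n. \tag{1}$$
*For all coprime odd $m,n\ge 1$,*
$$\left(\frac mn\right)\left(\frac nm\right)=(-1)^{\frac{m-1}2\cdot\frac{n-1}2}. \tag{2}$$

Gurevich, Hadani and Howe [GHH] prove (2), and (1) for prime $n$, through the Weil representation of $SL_2(\mathbb Z/n\mathbb Z)$. They use the linearization of that representation, its character formula, a conjugacy lemma and a Vandermonde determinant.

### Previous proofs

It is easy to show that $G_n=\pm\varepsilon_n\sqrt n$, and easy to deduce (2) from (1). The difficulty is the sign. The main known methods are listed below; see [BE] for a survey.

| Proof | What determines the sign |
|---|---|
| Gauss [G] | A $q$-binomial identity and a product of sines |
| Cauchy, Kronecker, Mordell [Mo] | A product of sines and a congruence modulo a power of $1-e(1/p)$ |
| Dirichlet and later analytic proofs | Poisson summation, theta functions or contour integration |
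| Schur [S]; recent versions [MP], [Me] | The eigenvalue multiplicities and determinant of the Fourier matrix |
| Mertens, Landau [L], Estermann [E] | An estimate accurate enough to exclude the wrong sign |

The simplest elementary proofs I know of are in the last row, and they are the closest to ours. The notes of Landau and Estermann take two pages each, and Estermann's proof is the one adopted in [BEW]. This method cuts the sum after about $\sqrt n$ terms. It bounds the contribution of the initial part from below, bounds the tail in absolute value by partial summation, and compares the resulting constants.

### What is new

We replace the cut, both bounds and the comparison by the identity
$$\operatorname{Im}G_{4n}=\sum_{k=1}^{2n-1}\left(\cot\frac{(2k-1)\pi}{4n}-\cot\frac{(2k+1)\pi}{4n}\right)\left(1-\cos\frac{\pi k^2}{2n}\right). \tag{3}$$
Every term is nonnegative because the cotangent decreases on $(0,\pi)$.

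Summation by parts with cotangents is due to Kuzmin [K] in geometric form and to Landau [L] in algebraic form. They take absolute values and obtain an upper bound for an exponential sum; see [A]. Our observation is that one should apply the transformation to the *whole* sum modulo $4n$ and take its *imaginary part*. The boundary terms then vanish, and nothing is left to estimate. This is a finite analogue of the familiar formula
$$\int_0^\infty \sin (t^2)\,dt=\int_0^\infty\frac{1-\cos (t^2)}{2t^2}\,dt>0.$$

To my knowledge this determination of the sign is new, although I know the older notes through secondary accounts rather than the originals. The arithmetic in Lemma 3 and the passage from (1) to (2) are classical. The simplification claimed is for (1), and hence for Theorem 1 as a whole. Reciprocity alone has other very short proofs, such as [R], which do not give (1).

Section 2 is the complete proof of Theorem 1. From number theory it assumes only the Chinese remainder theorem, the multiplicativity of the Legendre symbol, and $\left(\frac{-1}{p}\right)=(-1)^{(p-1)/2}$. Sections 3 and 4 derive the case of even moduli and the Weil representation formulas of [GHH].

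## 2. The proof

**Lemma 2.** *For every integer $n\ge1$, we have $\operatorname{Im}G_{4n}>0$.*

*Proof.* Put
$$\theta_k=\frac{2\pi k^2}{4n},\qquad d_k=1-\cos\theta_k,\qquad c_k=\cot\frac{\theta_{k+1}-\theta_k}{2}=\cot\frac{(2k+1)\pi}{4n}.$$
Modulo $2\pi$, the sequence $\theta_k$ has period $2n$. In particular $d_0=d_{2n}=0$. Using
$$\sin\alpha+\sin\beta=(\cos\alpha-\cos\beta)\cot\frac{\beta-\alpha}2,$$
we get
$$\operatorname{Im}G_{4n}=\sum_{k=0}^{2n-1}(\sin\theta_k+\sin\theta_{k+1})=\sum_{k=0}^{2n-1}c_k(d_{k+1}-d_k)=\sum_{k=1}^{2n-1}(c_{k-1}-c_k)\,d_k .$$
This is (3). It is positive because $c_0>c_1>\dots>c_{2n-1}$, all $d_k\ge0$, and $d_1>0$. ∎

The next lemma collects the standard facts that evaluate $G_n$ up to sign.

**Lemma 3.**

(a) *If $\gcd(m,n)=1$, then $G_{mn}(a)=G_m(an)\,G_n(am)$.*

(b) *If $n$ is odd and $\gcd(a,n)=1$, then $G_n(a)=\left(\frac an\right)G_n$.*

(c) *If $n$ is odd, then $G_n=\pm\varepsilon_n\sqrt n$.*

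*Proof.* (a) Write the summation variable as $nx+my$, with $x$ modulo $m$ and $y$ modulo $n$. Its square is $n^2x^2+m^2y^2$ modulo $mn$.

(b) We use induction on $n$, the case $n=1$ being trivial. If $n=p$ is prime, then $ax^2\equiv t \pmod p$ has $1+\left(\frac{at}p\right)$ solutions. Since $\sum_t e(t/p)=0$, we get
$$G_p(a)=\left(\frac ap\right)\sum_{t \bmod p}\left(\frac tp\right)e(t/p),$$
and we compare with $a=1$. If $n$ is a product of two coprime factors greater than $1$, apply (a) and the induction hypothesis.

Otherwise $p^2\mid n$ for some prime $p$. Write $x=y+(n/p)z$ with $0\le y<n/p$ and $0\le z<p$. Then
$$G_n(a)=\sum_y e(ay^2/n)\sum_z e(2ayz/p)=p\,G_{n/p^2}(a),$$
because only the $y$ divisible by $p$ contribute. Since $\left(\frac an\right)=\left(\frac a{n/p^2}\right)$, the induction hypothesis applies again.

(c) As $n$ is odd, the substitution $u=x+y$, $v=x-y$ is invertible modulo $n$. By (b),
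$$\left(\frac{-1}n\right)G_n^2=G_n(1)\,G_n(-1)=\sum_{u,v \bmod n}e(uv/n)=n.$$
Finally, $\left(\frac{-1}n\right)=(-1)^{(n-1)/2}$, since both sides are completely multiplicative in odd $n$ and agree on primes. Thus $G_n^2=\varepsilon_n^2n$. ∎

**Proof of Theorem 1.** Write $G_n=\sigma\varepsilon_n\sqrt n$ with $\sigma=\pm1$. We have $G_4(n)=2(1+i^n)$ and $(1+i^n)\varepsilon_n=1+i$. Hence
$$G_{4n}=G_4(n)\,G_n(4)=2(1+i^n)\,G_n=2\sigma(1+i)\sqrt n. \tag{4}$$
Lemma 2 gives $\sigma=1$, which is (1).

For coprime odd $m,n$, Lemma 3 gives $G_{mn}=\left(\frac nm\right)\left(\frac mn\right)G_mG_n$. By (1),
$$\left(\frac mn\right)\left(\frac nm\right)=\frac{\varepsilon_{mn}}{\varepsilon_m\varepsilon_n}.$$
The right side is $-1$ if $m\equiv n\equiv3\pmod4$, and $1$ otherwise. This is (2). ∎

## 3. The symbol $\left(\frac 2n\right)$ and even moduli

The proof of (1) in [GHH] takes the value of $\left(\frac2p\right)$ as an input. Here it is another consequence of Lemma 2.

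**Corollary 4.** *For odd $n\ge1$, we have $\left(\frac2n\right)=(-1)^{(n^2-1)/8}$. Moreover, $G_N=0$ if $N\equiv2\pmod4$, and $G_N=(1+i)\sqrt N$ if $4\mid N$.*

*Proof.* Let $n$ be odd. Directly from the definition, $G_8(n)=4e(n/8)$. Checking $n\equiv1,3,5,7\pmod 8$ gives $e(n/8)\varepsilon_n=(-1)^{(n^2-1)/8}e(1/8)$. Therefore
$$G_{8n}=G_8(n)\,G_n(8)=\left(\frac2n\right)(-1)^{(n^2-1)/8}\,(1+i)\sqrt{8n}.$$
By Lemma 2 the product of the two signs is $1$. This evaluates both $\left(\frac2n\right)$ and $G_{8n}$. Formula (4) evaluates $G_{4n}$, and $G_{2n}=G_2(n)G_n(2)=0$.

If $16\mid N$, the shift $x\mapsto x+N/4$ multiplies $e(x^2/N)$ by $(-1)^x$, so the terms with odd $x$ cancel. The terms with even $x$ sum to $2G_{N/4}$. Induction finishes the proof. ∎

## 4. The Weil representation

In [GHH], Gauss's theorems are deduced from the constant relating the Fourier transform to the Weyl element. We now obtain that constant from Gauss's theorems, again without a determinant.

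Let $n$ be odd, let $\gcd(a,n)=1$, and put $\psi(x)=e(ax/n)$. Division by $2$ inside $\psi$ is taken modulo $n$. On functions $f:\mathbb Z/n\mathbb Z\to\mathbb C$, define the Heisenberg operators and the Fourier transform by
$$\pi(t,s)f(x)=\psi(sx+st/2)\,f(x+t),\qquad Ff(y)=\sum_{x \bmod n}\psi(xy)f(x).$$
As in [GHH], a *Weil representation* is a representation $\rho$ of $SL_2(\mathbb Z/n\mathbb Z)$ on this space such that $\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv)$ for all $g$ and all column vectors $v=(t,s)$. Put
$$w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

**Corollary 5.** *Every Weil representation $\rho$ satisfies*
$$F=\left(\frac an\right)i^{(n-1)/2}\sqrt n\;\rho(w),\qquad \operatorname{Tr}\rho(w)=\left(\frac{-2}n\right).$$

In particular, $\rho(w)$ does not depend on the choice of $\rho$, and its trace is multiplicative in $n$. The corollary thus contains Theorem 3.4, Proposition 4.2 and Theorem 4.4 of [GHH].

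*Proof.* Let $M$ be multiplication by $\psi(x^2/2)$. Substituting in the definitions gives
$$F\pi(t,s)F^{-1}=\pi(s,-t),\qquad M\pi(t,s)M^{-1}=\pi(t,s-t).$$
An operator commuting with $\pi(0,1)$ is diagonal. If it also commutes with $\pi(1,0)$, it is scalar. Hence $F=C\rho(w)$ and $M=\mu\rho(u)$ for some scalars $C,\mu$.

We use the relations $w^4=u^n=(wu)^3=I$. Since $F^2f(x)=nf(-x)$ and $M^n=I$, the first two give $C^4=n^2$ and $\mu^n=1$. The third gives $(FM)^3=C^3\mu^3I$.

Let $\gamma=\sum_x\psi(x^2/2)=G_n(2a)$, and let $\delta_0$ be the indicator function of $0$. Completing the square shows that $FM$ maps
$$\delta_0\ \longmapsto\ 1\ \longmapsto\ \gamma\,\psi(-x^2/2)\ \longmapsto\ n\gamma\,\delta_0 .$$
Thus $C^3\mu^3=n\gamma$. By Lemma 3, $|\gamma|^2=n$ and $\gamma^4=n^2$. It follows that $C=n^2/C^3=\mu^3\bar\gamma$, and taking fourth powers gives $(\mu^3)^4=1$. Since also $(\mu^3)^n=1$ and $n$ is odd, $\mu^3=1$. Therefore
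$$C=\bar\gamma=G_n(-2a)=\left(\frac an\right)\left(\frac{-2}n\right)\varepsilon_n\sqrt n .$$
By Corollary 4, $\left(\frac{-2}n\right)\varepsilon_n$ equals $1,i,-1,-i$ for $n\equiv1,3,5,7\pmod8$ respectively, so it equals $i^{(n-1)/2}$. Finally,
$$\operatorname{Tr}\rho(w)=\frac{\operatorname{Tr}F}{C}=\frac{G_n(a)}{G_n(-2a)}=\left(\frac{-2}n\right).\qquad ∎$$
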